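# Efficient estimation of a regimen-response curve at every bandwidth, and the minimax rate for its optimizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regimen-response curve gives the mean counterfactual outcome under a linear treatment rule within a stratum of $r$ continuous covariates. Ertefaie, Duttweiler, Johnson and van der Laan (2023) estimate it efficiently when it has $J>r$ derivatives, all nuisance functions have finite sectional variation, and three fitted functions satisfy an undersmoothing hypothesis. We construct a weighting estimator with the efficient expansion for every $J>0$ and every bandwidth with $nh^r\to\infty$, uniformly over rules and without that hypothesis. Only the outcome regression needs a variation bound. This bound may grow almost as fast as $(nh^r)^{1/2}$, and at the optimal bandwidth no estimator tolerates more, apart from logarithms. The treatment and censoring mechanisms need only satisfy positivity. The minimax rate and valid confidence intervals are then obtained at every stratum, and efficiency at almost every stratum. We also determine the minimax rates for the stratum-specific optimal rule and its regret.

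## 1 Introduction

A marginal structural model describes how the mean counterfactual outcome depends on a treatment rule and on selected baseline covariates (Murphy, van der Laan and Robins, 2001). A misspecified parametric model can lead to a poor rule. Ertefaie, Duttweiler, Johnson and van der Laan (2023), abbreviated EDJL below, therefore estimate this *regimen-response curve* nonparametrically. They apply a kernel smoother to an inverse probability weighted highly adaptive lasso (Benkeser and van der Laan, 2016).

Their main result, Theorem 4.2, gives an efficient linear expansion at a stratum $v_0\in\mathbb R^r$, for one rule and a shrinking bandwidth $h$. It has three restrictions. First, it is stated for $nh^{3r/2}\to\infty$, and the lemma supporting it needs smoothness $J>r$ at the optimal bandwidth (their Lemma A.1 and Remark 3). Second, the curve, the outcome regression and both coarsening mechanisms must have finite sectional variation. Third, their Assumption 3 postulates that the basis functions selected by three lasso fits approximate certain unknown functions at specified rates. Their Theorem 4.4 derives a rate for the optimizer of the curve, without a lower bound.

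Other approaches to conditional effects smooth estimated doubly robust scores, and need the product of two nuisance errors to be small near $v_0$ (Fan et al., 2022; Kennedy, 2023). The targeted highly adaptive lasso of Rodriguez et al. (2026) is asymptotically normal for curves in spline smoothness classes, and it also relies on estimates of both nuisance functions. Closer to our work are two papers that avoid smoothness of the propensity score. Wang et al. (2021) derive convergence rates for kernel balancing weights. They assume an outcome regression of Sobolev order greater than half the covariate dimension, and a bandwidth condition stronger than $nh^r\to\infty$. Kim (2026) obtains rates, optimal up to logarithms, for outcome regressions in a reproducing kernel Hilbert space.

We work in the sectional variation model, which allows jumps. We choose weights that balance the indicator basis of the highly adaptive lasso among the subjects near $v_0$. The results are as follows.

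- The estimator has the efficient expansion for all $J>0$ and all $h\to0$ with $nh^r\to\infty$, uniformly over linear rules. No hypothesis is placed on a fitted function. The accompanying confidence intervals are valid uniformly over all coarsening mechanisms that satisfy positivity (Theorem 4.2).
- It attains the minimax rate $n^{-J/(2J+r)}$ while the variation of the outcome regression stays a power of $\log n$ below $n^{J/(2J+r)}$. Above that order, no estimator does (Theorem 4.3).
- A search on shrinking slabs attains the minimax rates for the optimal rule and its regret, with no logarithmic loss (Theorem 4.4).

Several ingredients come from elsewhere. Minimizing the variance of weights under approximate balance constraints is due to Zubizarreta (2015). Hirshberg and Wager (2021) show that balancing can give efficient estimates of averages without smoothness of the true weights, and Sant'Anna, Song and Xu (2022) balance orthant indicators. Oprescu, Syrgkanis and Wu (2019) fit nuisance functions locally. Our feasibility lemma adapts the self-balancing walk of Alweiss, Liu and Sawhney (2021), together with the usual dyadic decomposition of orthants (Matoušek, 1999).

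## 2 Preliminaries

### 2.1 Notation and Formulation

Let $W=(V,S)\in[0,1]^r\times[0,1]^q$ be the covariates, with $r,q\ge1$ and $p=r+q$. Let $A\in\{0,1\}$ be the treatment, $Z\in[0,1]$ the outcome, and $\Delta$ the indicator that $Z$ is observed. In EDJL, $Z$ indicates survival past a fixed time. The data are $n$ independent copies of $O=(W,A,\Delta,\Delta Z)\sim P_0$, with empirical measure $P_n$. For each arm $a\in\{0,1\}$, put
$$R^a=\Delta I(A=a),\qquad G_a(w)=P_0(R^a=1\mid W=w),\qquad Q_a(w)=E(Z\mid R^a=1,W=w).$$
Thus $G_a$ is the product of the treatment and censoring mechanisms.

Write $\tilde s=(1,s^\top)^\top$. The rules are $d^\theta(s)=I(\tilde s^\top\theta>0)$ for $\theta\in\Theta\subset[-1,1]^{q+1}$. With $Q^\theta(W)=Q_{d^\theta(S)}(W)$, the regimen-response curve is
$$\Psi_0(v,\theta)=E\{Q^\theta(W)\mid V=v\}.$$
It is the counterfactual mean in stratum $v$ under the consistency and unconfoundedness conditions of EDJL. We need those conditions only for this interpretation. The oracle scores are
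$$\varphi_a(O)=Q_a(W)+\frac{R^a\{Z-Q_a(W)\}}{G_a(W)},\qquad \varphi^\theta(O)=\varphi_{d^\theta(S)}(O),$$
and they satisfy $E(\varphi^\theta\mid V)=\Psi_0(V,\theta)$.

For vectors, $|\cdot|$ is the maximum norm and $\|\cdot\|_2$ the Euclidean norm. The constants $c,C$ depend only on the dimensions and the fixed constants in the assumptions. They do not depend on the variation bound $M$, except in Theorem 4.4.

### 2.2 Sectional variation

A right-continuous function on $[0,1]^p$ has finite sectional variation exactly when $f(w)=\int I(w\ge u)\,d\nu(u)$ for a finite signed measure $\nu$ on $[0,1]^p$. Its norm $\|f\|_*$ is the total variation of $\nu$ (Gill, van der Laan and Wellner, 1995; Aistleitner and Dick, 2015). A product of orthant indicators is again an orthant indicator, so
$$\|f\|_\infty\le\|f\|_*,\qquad \|fg\|_*\le\|f\|_*\|g\|_*. \tag{1}$$
For an index set $E$ and numbers $b_i$, define
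$$\operatorname{disc}_E(b)=\max_u\Big|\sum_{i\in E}b_iI(W_i\ge u)\Big|.$$
Integrating against $\nu$ gives the Koksma–Hlawka inequality
$$\Big|\sum_{i\in E}b_if(W_i)\Big|\le\|f\|_*\operatorname{disc}_E(b). \tag{2}$$

## 3 Regimen-response curves with locally balanced weights

### 3.1 The challenge

A highly adaptive lasso fitted to the whole sample has $L_2$ error $n^{-1/3}$, up to logarithms (Bibaut and van der Laan, 2019). This bound allows all of the error to lie in the smoothing window. The resulting bound on the second-order remainder is $h^{-r}n^{-2/3}$, which is $o\{(nh^r)^{-1/2}\}$ only if $nh^{3r}\to\infty$. At $h=n^{-1/(2J+r)}$ this is the restriction $J>r$. To remove it, we need a remainder governed by the number $N$ of subjects in the window.

### 3.2 The intuition

Let $a_i=d^\theta(S_i)$ and $\epsilon_i=\Delta_i\{Z_i-Q_{A_i}(W_i)\}$. Any weights that vanish when $R_i^{a_i}=0$ satisfy
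$$\omega_iZ_i-\varphi^\theta(O_i)=(\omega_i-1)Q^\theta(W_i)+\Big\{\omega_i-\frac{R_i^{a_i}}{G_{a_i}(W_i)}\Big\}\epsilon_i. \tag{3}$$
By (2), the sum of the first terms is controlled by $\operatorname{disc}(\omega-1)$. The second terms are centered if the weights do not use the outcomes.

The true inverse probability weights have discrepancy of order $N^{1/2}$, which is too large. Suppose, however, that we visit the subjects in turn and change each true weight slightly, so as to oppose the imbalance accumulated so far. Lemma A.1 shows that the discrepancy then stays below a power of $\log N$, for any covariate values and any $G_a$ satisfying positivity. These weights cannot be computed from the data, but their existence makes the program below feasible.

### 3.3 The estimator

Fix a Borel set $B\subset[0,1]^p$, called the window. Let
$$\mathcal I=\{i:W_i\in B\},\qquad N=|\mathcal I|,\qquad L=2+\log_2N.$$
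Sums over an empty window are zero. For $E\subset\mathcal I$ and an arm $a$, let $\omega^{a,E}$ solve
$$\min_\omega\sum_{i\in E}\omega_i^2\quad\text{subject to}\quad 0\le\omega_i\le LR_i^a,\qquad \operatorname{disc}_E(\omega-1)\le L^{p+4}. \tag{4}$$
Set $\omega^{a,E}=0$ if this quadratic program is infeasible.

Using the covariates only, divide $\mathcal I$ into at most $L^{2q}$ cells. A rule *cuts* a cell if it is not constant on it. We choose the cells so that, for every rule, the cut cells together contain at most $C_qN/L^2$ subjects. Lemma S1 shows that this is always possible. For subject $i$, define
$$\omega_i(\theta)=\omega_i^{a,E},\qquad a=d^\theta(S_i),\quad E=\{j\text{ in the cell of }i:\ d^\theta(S_j)=a\}.$$
Outside the cut cells, all rules draw on the same two weight vectors. This is what gives uniformity in $\theta$.

To estimate the curve at $v_0$, take the window $B_h=\{w:|v-v_0|\le h\}$. Let $U(v)$ list the monomials in $(v-v_0)/h$ of degree at most $m=\lfloor J\rfloor$, beginning with the constant, each multiplied by $I(|v-v_0|\le h)$. The estimator is
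$$\hat\Psi_{nh}(v_0,\theta)=\sum_{i\in\mathcal I}\ell_n(V_i)\,\omega_i(\theta)Z_i,\qquad \ell_n(v)=n^{-1}e_1^\top(P_nUU^\top)^{-1}U(v), \tag{5}$$
where $e_1$ is the first unit vector and $\ell_n=0$ if the matrix is singular.

### 3.4 Confidence intervals

Form $F=\lceil\log(nh^r)\rceil$ disjoint folds of size $\lfloor n/F\rfloor$. Compute (5) within each fold, with the same $h$, and call the results $\hat\Psi^{(1)},\dots,\hat\Psi^{(F)}$. Put
$$\bar\Psi=\frac1F\sum_j\hat\Psi^{(j)},\qquad \hat\sigma^2=\frac1{F(F-1)}\sum_j(\hat\Psi^{(j)}-\bar\Psi)^2.$$
We use the Wald interval with center $\bar\Psi$ and standard error $\hat\sigma$. This is the method of batch means; compare Ibragimov and Müller (2010). It requires no outcome regression.

### 3.5 The optimal rule

Two nearby rules differ only on a thin slab, so we compare them using weights balanced on that slab. Shrinking slabs are used in the same way in margin-based active learning (Balcan, Broder and Zhang, 2007). For $k\ge0$ and $\zeta\in2^{-k}\mathbb Z^{q+1}$, let
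$$\Theta_{k,\zeta}=\{\theta\in\Theta:|\theta-\zeta|\le2^{1-k}\},\qquad B_{k,\zeta}=\{w\in B_h:|\tilde s^\top\zeta|\le(q+1)2^{1-k}\}.$$
All rules in $\Theta_{k,\zeta}$ agree on $B_h\setminus B_{k,\zeta}$. Define
$$\hat\Psi_{k,\zeta}(\theta)=\sum_{i:W_i\in B_{k,\zeta}}\ell_n(V_i)\,\omega_i(\theta)Z_i,$$
where $\ell_n$ is as in (5) and the weights are computed for the window $B_{k,\zeta}$.

Start from $\zeta_0=0$. Let $\vartheta_k$ maximize $\hat\Psi_{k,\zeta_k}$ over $\Theta_{k,\zeta_k}$, and let $\zeta_{k+1}$ be a point of $2^{-k-1}\mathbb Z^{q+1}$ nearest to $\vartheta_k$. Then $\vartheta_k\in\Theta_{k+1,\zeta_{k+1}}$. Each criterion takes finitely many values, so every step is well defined. The estimator is $\hat\theta=\vartheta_{k_n}$, with $k_n$ given in Theorem 4.4.

## 4 Theoretical results

**Assumption 1 (Complexity of the outcome regression).** There is $M\ge1$ such that, for each $\theta\in\Theta$ and each $a$, the function $Q_a$ agrees on $\{w:d^\theta(s)=a\}$ with a function of sectional variation at most $M$.

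This holds if $\max_a\|Q_a\|_*\le M$. It also holds if $\|Q^\theta\|_*\le M$ for $\theta\in\Theta$, which is the form used by EDJL. The estimator does not use $M$, and $M$ may depend on $n$.

**Assumption 2 (Positivity).** $G_a(w)\ge\gamma>0$ for all $a$ and $w$.

**Assumption 3 (Regularity at the stratum).** There are positive constants $h_0,c_V,J,\Lambda$ such that, on $\{v\in[0,1]^r:|v-v_0|\le h_0\}$:

(a) $V$ has a density between $c_V$ and $1/c_V$;

(b) for each $\theta$, some polynomial $\pi_\theta$ of degree at most $\lfloor J\rfloor$ satisfies $|\Psi_0(v,\theta)-\pi_\theta(v)|\le\Lambda|v-v_0|^J$.

Part (a) is the usual design condition that makes $nh^r$ the local sample size. For a single rule, (b) follows from $J$ continuous derivatives at $v_0$. No density is assumed for $S$.

**Assumption 4 (Margin and growth).** There are $\theta_0\in\Theta$, constants $c_0,C_0>0$, and exponents $0\le\kappa\le\alpha$ and $0\le b<\alpha$ such that:

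(a) $P_0(|\tilde S^\top\theta_0|\le l\mid V=v)\le C_0l^\kappa$ for $l>0$ and $|v-v_0|\le h_0$;

(b) $\Psi_0(v_0,\theta_0)-\Psi_0(v_0,\theta)\ge c_0|\theta-\theta_0|^\alpha$ for $\theta\in\Theta$;

(c) each contrast $\Psi_0(\cdot,\theta)-\Psi_0(\cdot,\theta_0)$ satisfies Assumption 3(b) with constant $2\Lambda|\theta-\theta_0|^b$.

This assumption is used only for the optimal rule. Part (a) is the margin condition of EDJL, stated within strata and including the boundary itself. Their proof uses a quadratic expansion at $\theta_0$, which corresponds to $\alpha=2$. Part (c) is automatic when $b=0$. The inequality $\kappa\le\alpha$ is forced unless $\theta_0$ is isolated, since (a) and continuity at $v_0$ bound the left side of (b) by $C|\theta-\theta_0|^\kappa$.

The first theorem compares the weighted outcomes with the oracle scores in any window. Let $\|\cdot\|_N$ be the empirical $L_2$ norm on $\mathcal I$, and define
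$$\mathcal R_B=\sup_{\theta\in\Theta}\operatorname{disc}_{\mathcal I}\{\omega(\theta)Z-\varphi^\theta\},\qquad \beta_N=L^{p+2q+4},$$
$$\rho_N=L^{-1/2}+\max_a\inf_f\Big\{\|1/G_a-f\|_N+\big(\beta_N\|f\|_*/N\big)^{1/2}\Big\}.$$
Taking $f=0$ shows that $\rho_N\le1+1/\gamma$.

**Theorem 4.1.** Under Assumptions 1 and 2, for every window $B$ and on the event $N\ge1$,
$$E(\mathcal R_B\mid W_1,\dots,W_n)\le C\big(M\beta_N+N^{1/2}\rho_N\big),$$
where $C$ depends only on $p$ and $\gamma$.

The bound does not involve $n$ or the shape of the window. It therefore applies to arbitrarily small bandwidths and to thin slabs.

For the main theorem, define the equivalent kernel and the influence function
$$K_h(v)=e_1^\top(P_0UU^\top)^{-1}U(v),\qquad D_{h,\theta}(O)=K_h(V)\{\varphi^\theta(O)-\Psi_0(V,\theta)\},$$
and let $\sigma_{nh}^2=P_0D_{h,\theta}^2/n$. The normal limits require the nondegeneracy condition
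$$\operatorname{Var}(Z\mid R^a=1,W)\ge\sigma_0^2>0,\qquad a=0,1. \tag{6}$$

**Theorem 4.2.** Let Assumptions 1–3 hold with any $J>0$, and suppose that
$$h\to0,\qquad nh^r\to\infty,\qquad M\{\log(nh^r)\}^{p+2q+5}=o\{(nh^r)^{1/2}\}. \tag{7}$$

(a) Let the law of $(W,A,\Delta)$ be fixed. There is a set $\mathcal N$, depending only on this law and with $P_0(V\in\mathcal N)=0$, such that for $v_0\notin\mathcal N$,
$$\sup_{\theta\in\Theta}\big|\hat\Psi_{nh}(v_0,\theta)-\Psi_0(v_0,\theta)-P_nD_{h,\theta}\big|=O_p(h^J)+o_p\{(nh^r)^{-1/2}\}. \tag{8}$$
The set $\mathcal N$ is empty if each $G_a$ is continuous or has finite sectional variation. If also (6) holds and $nh^{2J+r}\to0$, then for each $\theta$,
$$\{\hat\Psi_{nh}(v_0,\theta)-\Psi_0(v_0,\theta)\}/\sigma_{nh}\Rightarrow N(0,1).$$

(b) If (6) holds and $nh^{2J+r}\to0$, then for each $\theta$,
$$\{\bar\Psi-\Psi_0(v_0,\theta)\}/\hat\sigma\Rightarrow N(0,1),\qquad \hat\sigma=O_p\{(nh^r)^{-1/2}\}.$$
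This holds with no exceptional set, uniformly over all laws satisfying Assumptions 1–3 and (6). In the setting of (a), moreover, $\hat\sigma/\sigma_{nh}\to1$ in probability.

For fixed $M$, the last condition in (7) follows from $nh^r\to\infty$. This bandwidth range cannot be enlarged, since otherwise the window is empty with non-vanishing probability. Under the variation assumptions of EDJL the set $\mathcal N$ is empty. Thus (8) holds in their model without the restriction $J>r$ and without their Assumption 3.

**Remark 1 (The smoothed parameter).** The weights do not depend on the smoother. Let $K_{h,v_0}$ be a rescaled kernel of finite sectional variation, supported in the window, with $P_0K_{h,v_0}$ bounded away from zero. Let $\Psi_{0h}=P_0(K_{h,v_0}\varphi^\theta)/P_0K_{h,v_0}$, and replace $\ell_n$ in (5) by $K_{h,v_0}/(nP_nK_{h,v_0})$. In the setting of (a), Theorem 4.1, Lemma S4 and (2) show that this estimator differs from $P_n(K_{h,v_0}\varphi^\theta)/P_nK_{h,v_0}$ by $o_p\{(nh^r)^{-1/2}\}$. Its influence function for $\Psi_{0h}$ is therefore $K_{h,v_0}(\varphi^\theta-\Psi_{0h})/P_0K_{h,v_0}$, the efficient influence function of EDJL. We prefer local polynomials because their bias bound needs no smoothness of the density of $V$.

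For the next result, fix $\gamma\le1/8$, $c_V\le1$, $h_0$, $J$ and $\Lambda$. Let $\mathcal P(M)$ be the class of laws satisfying Assumptions 1–3. Put $\varepsilon_n=n^{-J/(2J+r)}$ and, for a fixed $\theta\in\Theta$,
$$\mathfrak m_n(x)=\inf_T\sup_{P_0\in\mathcal P(M_n)}P_0\{|T-\Psi_0(v_0,\theta)|\ge x\varepsilon_n\},$$
where the infimum is over all estimators.

**Theorem 4.3.**

(a) If $M_n(\log n)^{p+2q+4}=O(1/\varepsilon_n)$ and $h=n^{-1/(2J+r)}$, then $\sup_\theta|\hat\Psi_{nh}(v_0,\theta)-\Psi_0(v_0,\theta)|=O_p(\varepsilon_n)$ uniformly over $\mathcal P(M_n)$.

(b) For every sequence $M_n\ge1$, $\liminf_n\mathfrak m_n(1/2)>0$.

(c) If $M_n\varepsilon_n\to\infty$, then $\liminf_n\mathfrak m_n(x)\ge1/2$ for every $x>0$.

At this bandwidth $1/\varepsilon_n=(nh^r)^{1/2}$. Hence, when $G_a$ is unrestricted, the variation range in (7) is optimal apart from the logarithmic factor.

**Theorem 4.4.** Let $\mathcal P^*$ be the class of laws satisfying Assumptions 1–4, with all constants fixed, including $M$. Set
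$$\delta_n=n^{-J/\{(2\alpha-\kappa)J+(\alpha-b)r\}},\qquad h=\delta_n^{(\alpha-b)/J},\qquad k_n=\lceil\log_2(1/\delta_n)\rceil.$$

(a) Uniformly over $\mathcal P^*$,
$$|\hat\theta-\theta_0|=O_p(\delta_n),\qquad \Psi_0(v_0,\theta_0)-\Psi_0(v_0,\hat\theta)=O_p(\delta_n^\alpha).$$

(b) Let $\Theta=\{(-\tfrac12-x_1,1,-x_2,\dots,-x_q):|x|\le1/(4q)\}$, so that the coefficient of $S_1$ is normalized to one. Let $\kappa>0$, $\gamma\le1/8$ and $c_V\le1$, and let $c_0$ be small enough and $C_0$ large enough. Then
$$\liminf_n\inf_{\tilde\theta}\sup_{P_0\in\mathcal P^*}P_0(|\tilde\theta-\theta_0|\ge\delta_n/2)>0.$$
By Assumption 4(b), both rates in (a) are therefore minimax.

**Remark 2 (Comparison of exponents).** Take $\alpha=2$ and the weakest case $b=0$. Our exponent and that of EDJL's Theorem 4.4 are, respectively,
$$\frac{J}{(4-\kappa)J+2r}\qquad\text{and}\qquad\frac{(4J-r)(\kappa+2)}{(4J+2r)(3\kappa+8)}.$$
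After cross-multiplication their difference is $4\kappa(\kappa+1)J^2+(8-\kappa^2)Jr+2(\kappa+2)r^2$, which is positive for all $0\le\kappa\le2$. For $J=2$ and $r=\kappa=1$, the exponent rises from $21/110$ to $1/4$, and to $2/7$ if $b=1$. When $\alpha=2$ and $\kappa=1$ we have $\delta_n=(nh^r)^{-1/3}$, the local cube-root rate studied by Seo and Otsu (2018).

## 5 Concluding Remarks

### 5.1 Logarithmic factors

A power of $\log n$ separates parts (a) and (c) of Theorem 4.3, and we have not determined the exact power. The tolerance in (4) was chosen to keep the proofs short. It is too large for moderate samples, and we make no claim about finite-sample performance.

### 5.2 Other estimators and adaptation

Our upper bounds concern the weights (4). They do not show that the globally fitted estimator of EDJL is efficient when $J\le r$. The rate-optimal bandwidths use the exponents in Assumptions 3 and 4, and adaptation to those exponents is not treated here.

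## Appendix A: Theoretical balancing conditions

Both lemmas are under Assumption 2. Fix an arm $a$ and a set $E\subset\mathcal I$ determined by the covariates. Let $\|\cdot\|_{2,E}$ be the Euclidean norm over $i\in E$.

**Lemma A.1 (Existence of balanced weights).** Given the covariates, with probability at least $1-4(N+1)^pe^{-\gamma^2L^2/2}$ there is a vector $\tilde\omega$ such that
$$\Big|\tilde\omega_i-\frac{R_i^a}{G_a(W_i)}\Big|\le\frac{R_i^a}{\gamma L^2}\quad(i\in E),\qquad \operatorname{disc}_E(\tilde\omega-1)\le L^{p+4}.$$

**Lemma A.2 (Accuracy of the minimum norm weights).** Suppose that $L\ge2/\gamma$ and that such a vector exists. Then (4) is feasible and $\|\omega^{a,E}\|_{2,E}\le2|E|^{1/2}/\gamma$. Moreover, for every $f$ with $\|f\|_*<\infty$,
$$\|\omega^{a,E}-R^a/G_a\|_{2,E}\le\frac{2|E|^{1/2}}{\gamma L^2}+\|1/G_a-f\|_{2,E}+(2L^{p+4}\|f\|_*)^{1/2}.$$

# Supplement: proofs of the theoretical results

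## S1 Proof of Lemmas A.1 and A.2

*Proof of Lemma A.1.* Condition on the covariates and label $E$ as $1,\dots,|E|$. The variables $R_i=R_i^a$ are independent Bernoulli with means $g_i=G_a(W_i)\ge\gamma$.

In each coordinate, rank the points in decreasing order, breaking ties arbitrarily. Consider the dyadic intervals of ranks with lengths $1,2,\dots,2^{\lfloor\log_2N\rfloor}$. Each rank lies in at most $L$ of them, and each initial segment is a disjoint union of at most $L$ of them. Call a product of $p$ such intervals a box. Then each point lies in at most $L^p$ boxes, and each set $\{i:W_i\ge u\}$ is a disjoint union of at most $L^p$ boxes.

Let $x_i$ be $L^{-p/2}$ times the indicator vector of the boxes containing $i$. Let $y_u$ be $L^{p/2}$ times the indicator vector of the boxes in the union for $u$. Then
$$I(W_i\ge u)=\langle x_i,y_u\rangle,\qquad\|x_i\|_2\le1,\qquad\|y_u\|_2\le L^p.$$
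At most $(N+1)^p$ vectors $y_u$ are needed.

Put $\lambda=L^6$ and $z_0=0$. Recursively, let $t_i=\langle z_{i-1},x_i\rangle/\lambda$, let $\bar t_i$ be its truncation to $[-1,1]$, and set
$$\eta_i=(R_i/g_i-1)(1-\bar t_i),\qquad z_i=(\mathrm{Id}-x_ix_i^\top/\lambda)z_{i-1}+\eta_ix_i.$$
Given $R_1,\dots,R_{i-1}$, the variable $\eta_i$ is centered and has range at most $2/\gamma$. We claim that for every vector $y$,
$$E\exp\langle y,z_i\rangle\le\exp\{\lambda\|y\|_2^2/(2\gamma^2)\}. \tag{S1}$$
This is clear for $i=0$. For the induction step, put $y'=(\mathrm{Id}-x_ix_i^\top/\lambda)y$. Hoeffding's lemma gives
$$E\exp\langle y,z_i\rangle\le\exp\{\langle y,x_i\rangle^2/(2\gamma^2)\}\,E\exp\langle y',z_{i-1}\rangle.$$
Since $\|x_i\|_2^2\le\lambda$, we have $\lambda\|y'\|_2^2\le\lambda\|y\|_2^2-\langle y,x_i\rangle^2$. This proves (S1).

By (S1) and Chernoff's bound, each of the events $|t_i|>L^{-2}$ and $|\langle y_u,z_{|E|}\rangle|>L^{p+4}$ has probability at most $2e^{-\gamma^2L^2/2}$. Suppose that none of them occurs, and set $\tilde\omega_i=R_i(1-t_i)/g_i$. Then $\bar t_i=t_i$ and
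$$z_i-z_{i-1}=(\eta_i-t_i)x_i=(\tilde\omega_i-1)x_i.$$
Consequently $\sum_i(\tilde\omega_i-1)I(W_i\ge u)=\langle y_u,z_{|E|}\rangle$, and $\tilde\omega$ has both required properties. ∎

*Proof of Lemma A.2.* We have $0\le\tilde\omega_i\le2R_i^a/\gamma\le LR_i^a$, so $\tilde\omega$ is feasible. This gives the norm bound.

Write $\omega=\omega^{a,E}$ and $x=\tilde\omega-\omega$, which is supported on $\{R_i^a=1\}$. Since $\omega$ is the projection of zero on a convex set containing $\tilde\omega$, we have $\langle\omega,x\rangle\ge0$. Also $\operatorname{disc}_E(x)\le2L^{p+4}$. By (2),
$$\|x\|_{2,E}^2\le\langle\tilde\omega-R^af,x\rangle+\sum_{i\in E}f(W_i)x_i\le\|\tilde\omega-R^af\|_{2,E}\|x\|_{2,E}+2L^{p+4}\|f\|_*.$$
Hence $\|x\|_{2,E}\le\|\tilde\omega-R^af\|_{2,E}+(2L^{p+4}\|f\|_*)^{1/2}$. Now apply the triangle inequality, using $\|\tilde\omega-R^a/G_a\|_{2,E}\le|E|^{1/2}/(\gamma L^2)$ twice. ∎

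## S2 Other Lemmas

**Lemma S1.** The cells required in Section 3.3 exist.

*Proof.* If $N\le L^{2q}$, use singletons. Otherwise put $s=\lceil N/L^{2q}\rceil$, so that $2\le s<N$.

Each nonconstant labeling of the points by a rule is also produced by a hyperplane that misses all the points. These finitely many labelings survive a small perturbation, so we may assume general position. The partition theorem of Matoušek (1992) divides $N$ points of $\mathbb R^q$, $q\ge2$, into classes of sizes in $[s,2s)$ such that any hyperplane separates at most $C(N/s)^{1-1/q}$ classes. For $q=1$ the same follows by sorting.

There are at most $N/s\le L^{2q}$ classes. Those that are cut contain at most $2CN(s/N)^{1/q}\le4CN/L^2$ points. ∎

**Lemma S2.** Let $(\xi_i,X_i)\in\mathbb R\times[0,1]^p$ be independent. Let $\mathcal C$ consist of the sets $\{w:w\ge u,\ d^\theta(s)=a\}$. Then
$$E\sup_{H\in\mathcal C}\Big|\sum_i\big[\xi_iI(X_i\in H)-E\{\xi_iI(X_i\in H)\}\big]\Big|\le C\Big(\sum_iE\xi_i^2\Big)^{1/2}.$$

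*Proof.* The class $\mathcal C$ has VC dimension bounded in terms of $p$. Its $L_2(\nu)$ covering numbers at radius $x\le1$ are therefore at most $(C/x)^C$, for every probability measure $\nu$. Symmetrize, condition on the data, and apply Dudley's entropy bound with $\nu\propto\sum_i\xi_i^2\delta_{X_i}$ (van der Vaart and Wellner, 1996, Theorem 2.6.4 and Corollary 2.2.8). This gives the bound $CE\|\xi\|_2$, and Jensen's inequality finishes the proof. ∎

**Lemma S3.** Under Assumption 3(a), for small $h$ there is an event $\mathcal A$, determined by $V_1,\dots,V_n$, with $P_0(\mathcal A^c)\le C/(nh^r)$. On $\mathcal A$:

(i) $N\asymp nh^r$ for the window $B_h$;

(ii) $\ell_n$ agrees on $B_h$ with a function of sectional variation at most $C/(nh^r)$;

(iii) $\sum_i\ell_n(V_i)\pi(V_i)=\pi(v_0)$ for every polynomial $\pi$ of degree at most $m$.

If $nh^r\to\infty$, then also $(P_nUU^\top)^{-1}-(P_0UU^\top)^{-1}=o_p(h^{-r})$.

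*Proof.* For $h\le\min(h_0,1/2)$, the rescaled window contains one of the $2^r$ unit cubes with a corner at zero. The eigenvalues of $P_0UU^\top$ therefore lie between $ch^r$ and $Ch^r$. The entries of $P_nUU^\top$ have variance at most $Ch^r/n$.

Let $\mathcal A$ be the event that the two matrices differ by at most $ch^r/2$ in operator norm. Chebyshev's inequality gives its probability and the last assertion. The first diagonal entry of $P_nUU^\top$ is $N/n$, which gives (i).

On $\mathcal A$, the coefficients of $\ell_n$ are at most $C/(nh^r)$ in absolute value. Each coordinate of $(v-v_0)/h$, truncated to $[-1,1]$, has sectional variation at most 3. So (1) gives (ii). Property (iii) holds because least squares reproduces polynomials. ∎

**Lemma S4.** Fix the law of $(W,A,\Delta)$ and let $h\to0$ and $nh^r\to\infty$. Under Assumptions 2 and 3(a), $\rho_N\to0$ in probability for the window $B_h$, for all $v_0$ outside a set $\mathcal N$ as described in Theorem 4.2(a).

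*Proof.* Given $N$, the subjects in the window are independent draws from the conditional law on $B_h$. Also $N\to\infty$ in probability. By Markov's inequality, it is enough to show that
$$\inf_{\|f\|_*<\infty}\ \limsup_{h\to0}\ E\big[\{1/G_a(W)-f(W)\}^2\,\big|\,|V-v_0|\le h\big]=0. \tag{S2}$$

If $G_a$ is continuous, then $1/G_a$ is a uniform limit of polynomials. If $\|G_a\|_*<\infty$, it is the uniform limit of the partial sums of $\sum_{j\ge0}(1-G_a)^j$, which have finite variation by (1). In both cases (S2) holds at every $v_0$.

In general, choose polynomials $f_j$ with $E(1/G_a-f_j)^2\le2^{-j}$. The functions $E\{(1/G_a-f_j)^2\mid V=v\}$ have an integrable sum, so they tend to zero for almost every $v$ under the law of $V$. By the Lebesgue–Besicovitch differentiation theorem, almost every $v_0$ is also a Lebesgue point of all of them. At such a point (S2) holds. ∎

## S3 Proof of Theorem 4.1: Comparison with the oracle scores

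Linear rules produce at most $(N+1)^{q+1}$ labelings of $\mathcal I$. Let $\mathcal G$ be the event that $L\ge2/\gamma$ and that the conclusion of Lemma A.1 holds for both arms, on every cell and on every intersection of a cell with a set $\{d^\theta=a\}$. This event is determined by $\mathcal F=\sigma\{(W_i,A_i,\Delta_i):i\le n\}$.

When $L\ge2/\gamma$, a union bound shows that $\mathcal G$ fails with conditional probability at most $C(N+1)^{p+q+2}e^{-\gamma^2L^2/2}$. When $L<2/\gamma$, $N$ is bounded. In either case,
$$P_0(\mathcal G^c\mid W_1,\dots,W_n)\le CN^{-2}. \tag{S3}$$
Always $\mathcal R_B\le CNL$, so $\mathcal G^c$ contributes at most $C$ to the expectation. We now work on $\mathcal G$ and treat the two terms of (3).

*The imbalance term.* A rule divides the cells into at most $2L^{2q}$ pieces. On each piece, $I(w\ge u)Q^\theta(w)$ agrees with a function of variation at most $M$. By (2) and (4),
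$$\sup_\theta\operatorname{disc}_{\mathcal I}[\{\omega(\theta)-1\}Q^\theta]\le2M\beta_N,\qquad \sup_\theta\operatorname{disc}_{\mathcal I}\{\omega(\theta)-1\}\le2\beta_N. \tag{S4}$$

*The noise term.* Let $\omega^a$ be the vector formed from the solutions $\omega^{a,E}$ on the whole cells, and put $e^a=\omega^a-R^a/G_a$. The coefficient of $\epsilon_i$ in (3) is
$$\sum_aI\{d^\theta(S_i)=a\}e_i^a+e'_i(\theta),\qquad e'_i(\theta)=\omega_i(\theta)-\omega_i^{a_i}.$$
Lemma A.2 and Minkowski's inequality over the cells give $\|e^a\|_2\le CN^{1/2}\rho_N$. The vector $e'(\theta)$ vanishes outside the cut cells, so the norm bound in Lemma A.2 gives $\|e'(\theta)\|_2\le CN^{1/2}/L$.

Given $\mathcal F$, the $\epsilon_i$ are independent, centered and bounded by one. Lemma S2 with $\xi_i=e_i^a\epsilon_i$ bounds the expected supremum of the part containing $e^a$ by $CN^{1/2}\rho_N$.

The part containing $e'(\theta)$ is a maximum of at most $(N+1)^{p+q+1}$ sums, each sub-Gaussian with scale $CN^{1/2}/L$. Its expectation is at most $C(N/L)^{1/2}\le CN^{1/2}\rho_N$. Adding (S4) completes the proof. ∎

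## S4 Proof of Theorem 4.2: Asymptotic linearity and inference

### S4.1 The expansion

On $\mathcal A$ we have $\sum_i|\ell_n(V_i)|\le C$. Polynomial reproduction and Assumption 3(b) then give
$$\Big|\sum_i\ell_n(V_i)\Psi_0(V_i,\theta)-\Psi_0(v_0,\theta)\Big|\le C\Lambda h^J. \tag{S5}$$
Put $T_n(\theta)=P_n[U\{\varphi^\theta-\Psi_0(V,\theta)\}]$. By (2), Lemma S3 and (S5), on $\mathcal A$,
$$\sup_\theta\big|\hat\Psi_{nh}(v_0,\theta)-\Psi_0(v_0,\theta)-e_1^\top(P_nUU^\top)^{-1}T_n(\theta)\big|\le C\Big(h^J+\frac{\mathcal R_{B_h}}{nh^r}\Big). \tag{S6}$$
Apply Lemma S2 conditionally on the $V_i$, with $\xi_i$ a coordinate of $U(V_i)\varphi_a(O_i)$. This gives
$$E\sup_\theta|T_n(\theta)|\le C(h^r/n)^{1/2}. \tag{S7}$$

By Theorem 4.1, Lemma S4 and (7), $\mathcal R_{B_h}=o_p\{(nh^r)^{1/2}\}$. By (S7) and Lemma S3, replacing $P_nUU^\top$ by $P_0UU^\top$ in (S6) costs $o_p\{(nh^r)^{-1/2}\}$. This proves (8).

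Next, $P_0K_h=1$, $|K_h|\le Ch^{-r}$, and $K_h$ is supported on a set of probability at most $Ch^r$. Hence $P_0K_h^2\asymp h^{-r}$. Under (6), $\operatorname{Var}(\varphi^\theta\mid V)\ge\sigma_0^2$, so $\sigma_{nh}^2\asymp(nh^r)^{-1}$. The summands $D_{h,\theta}/n$ are centered and bounded by $C/(nh^r)=o(\sigma_{nh})$. Lindeberg's theorem finishes the proof of (a).

### S4.2 The confidence interval

Put $n'=\lfloor n/F\rfloor$ and $\nu=n'h^r$. Within one fold, using its own $\mathcal A$, $\mathcal G$ and smoother, define
$$X=I_{\mathcal A}\sum_i\ell_{n'}(V_i)\big\{I_{\mathcal G}\,\omega_i(\theta)\epsilon_i+Q^\theta(W_i)-\Psi_0(V_i,\theta)\big\}.$$
By Lemma S3 and (S3), the events $\mathcal A\cap\mathcal G$ hold in all folds with probability at least $1-CF/\nu\to1$. On these events, (S4), (S5) and (7) give
$$\max_j|\hat\Psi^{(j)}-\Psi_0(v_0,\theta)-X_j|\le C\Big\{h^J+\frac{M(\log\nu)^{p+2q+4}}{\nu}\Big\}=o\{(nh^r)^{-1/2}\}, \tag{S8}$$
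where $X_1,\dots,X_F$ are independent copies of $X$.

The part of $X$ containing the $\epsilon_i$ is centered given $\mathcal F$, and the rest is centered given the $V_i$. Each part is conditionally a weighted sum of independent bounded variables, whose squared coefficients sum to at most $C/\nu$. Thus $EX=0$ and $EX^4\le C/\nu^2$.

For large $n$, (S4) gives $\sum_i\ell_{n'}(V_i)\omega_i(\theta)\ge1/2$ on $\mathcal A\cap\mathcal G$. By Cauchy–Schwarz, $\sum_i\ell_{n'}(V_i)^2\omega_i(\theta)^2\ge c/\nu$ there. Condition (6) now yields $EX^2\asymp1/\nu$.

The standardized $X_j$ therefore have bounded fourth moments, and $F\to\infty$. Lyapunov's theorem applies to their mean, and their sample variance divided by $EX^2$ tends to one in probability. Since $EX^2/F\asymp(nh^r)^{-1}$, the errors in (S8) are negligible for both $\bar\Psi$ and $\hat\sigma$. These bounds hold along any sequence of admissible laws, which proves the uniform statements.

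Finally, in the setting of (a), apply (8) to one fold. Together with (S8) it gives $X-P_{n'}D_{h,\theta}=o_p(\nu^{-1/2})$. Both terms have fourth moments of order at most $\nu^{-2}$. Uniform integrability gives $EX^2=P_0D_{h,\theta}^2/n'+o(1/\nu)$, and hence $\hat\sigma/\sigma_{nh}\to1$ in probability. ∎

## S5 Proof of Theorem 4.3: Optimality of the rate and of the variation range

Part (a) follows from (S6), (S7) and Theorem 4.1, using only $\rho_N\le1+1/\gamma$.

For the lower bounds, let $\phi:\mathbb R^r\to[0,1]$ be a product of smooth unimodal functions, equal to one for $|u|\le1/2$ and to zero for $|u|\ge1$. Put $\phi_h(v)=\phi\{(v-v_0)/h\}$. Then
$$\|\phi_h\|_*\le2^r,\qquad|\phi_h(v)-1|\le(2|v-v_0|/h)^J. \tag{S9}$$
Let $W$ be uniform, let $A$ be an independent fair coin, and let $Z$ be binary and independent of $\Delta$ given $(W,A)$. Take $Q_0=Q_1=Q$, so that the curve does not depend on $\theta$. For an amplitude $\eta$, put $h=2(\eta/\Lambda)^{1/J}$.

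We use two testing bounds (Tsybakov, 2009, Theorem 2.2). The larger error probability of any test between two laws is at least $(1-\mathrm{TV})/2$ and at least $e^{-\mathrm{KL}}/4$, where TV is their total variation distance and KL their Kullback–Leibler divergence.

*Part (b).* Let $\Delta$ be a fair coin and $\eta=\varepsilon_n$. Compare $Q=1/2$ with $Q=1/2+\eta\phi_h$. By (S9), both laws lie in $\mathcal P(1)$ for large $n$. Their targets differ by $\varepsilon_n$, and the divergence between the samples is at most $Cnh^r\eta^2\le C$. This proves (b).

*Part (c).* We use a mixture of the type in Robins et al. (2009). Put $\eta=4x\varepsilon_n$ and $k=\lfloor M_n/(2^{r+3}\eta)\rfloor$. Divide the range of $S_1$ into $k$ equal intervals. Let $\lambda_1,\dots,\lambda_k$ be independent random signs. Let $\lambda(s)$ be the right-continuous function equal to $\lambda_j$ on the first half of interval $j$ and to $-\lambda_j$ on its second half. Under both hypotheses, take
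$$P_0(\Delta=1\mid W,A)=\tfrac12+\tfrac14\lambda(S)I(|V-v_0|\le h).$$
The two hypotheses are
$$Q=\tfrac12\qquad\text{and}\qquad Q=\tfrac12+\eta\phi_h(v)\{\lambda(s)-\tfrac12\}.$$
For every choice of signs, $G_a\ge1/8$ and $\|Q\|_*\le1/2+2^{r+2}\eta k\le M_n$. The curves are $1/2$ and $1/2-\eta\phi_h/2$. Thus all these laws lie in $\mathcal P(M_n)$ for large $n$, and the targets differ by $2x\varepsilon_n$.

Condition on the covariates and average over the signs. Subjects outside $B_h$ have the same law under both mixtures and are independent of the others. Inside $B_h$, both mixtures are products over the $k$ intervals. Let $n_j$ count the subjects of $B_h$ in interval $j$.

If $n_j\le1$, the two factors agree, because a random sign $\lambda$ satisfies
$$E\{(\tfrac12+\tfrac14\lambda)(\lambda-\tfrac12)\}=0.$$
Otherwise, convexity and subadditivity bound their squared Hellinger distance by $Cn_j\eta^2\le Cn_j(n_j-1)\eta^2$. The squared Hellinger distance between the full mixtures is therefore at most
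$$C\eta^2\,E\sum_jn_j(n_j-1)\le\frac{C\eta^2(nh^r)^2}{k}=O\Big(\frac1{M_n\varepsilon_n}\Big)\to0.$$
Hence their total variation distance tends to zero, which proves (c). ∎

## S6 Proof of Theorem 4.4: The minimax rate for the optimal rule

Throughout, $h^J=\delta_n^{\alpha-b}$ and $nh^r=\delta_n^{\kappa-2\alpha}\to\infty$.

### S6.1 The error on one slab

For a nonrandom pair $(k,\zeta)$, define
$$\mathcal E_{k,\zeta}=I_{\mathcal A}\sup_{\theta,\theta'\in\Theta_{k,\zeta}}\big|\hat\Psi_{k,\zeta}(\theta)-\hat\Psi_{k,\zeta}(\theta')-\Psi_0(v_0,\theta)+\Psi_0(v_0,\theta')\big|,$$
with value zero if $\Theta_{k,\zeta}$ is empty. We claim that whenever $\varrho\ge\max(2^{1-k},|\zeta-\theta_0|)$,
$$E\,\mathcal E_{k,\zeta}\le C\big(\varrho^{\kappa/2}\delta_n^{\alpha-\kappa/2}+\varrho^b\delta_n^{\alpha-b}\big). \tag{S10}$$

On $B=B_{k,\zeta}$ we have $|\tilde s^\top\theta_0|\le2(q+1)\varrho$. Hence $P_0(W\in B\mid V)\le C\varrho^\kappa$, and the expected number of subjects in $B$ is at most $Cnh^r\varrho^\kappa$. There are three sources of error.

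First, replace $\omega_i(\theta)Z_i$ by $\varphi^\theta(O_i)$. Since $M$ is fixed, the bound in Theorem 4.1 is at most $CN^{1/2}$. By (2) and Lemma S3, the expected cost is at most
$$CE(\mathcal R_B)/(nh^r)\le C\varrho^{\kappa/2}(nh^r)^{-1/2}.$$

Second, the contrast $\varphi^\theta-\varphi^{\theta'}=(d^\theta-d^{\theta'})(\varphi_1-\varphi_0)$ vanishes on $B_h\setminus B$. Replace it by its conditional mean $\Psi_0(V,\theta)-\Psi_0(V,\theta')$, summing over all of $B_h$. Lemma S2, applied given the $V_i$ with
$$\xi_i=\ell_n(V_i)(\varphi_1-\varphi_0)(O_i)I(W_i\in B),$$
bounds the expected cost by $C\varrho^{\kappa/2}(nh^r)^{-1/2}$ again.

Third, every $\theta\in\Theta_{k,\zeta}$ is within $2\varrho$ of $\theta_0$. Assumption 4(c) and the argument for (S5) bound the smoothing bias by $C\varrho^bh^J$. This proves (S10).

### S6.2 The upper bound

Fix an integer $j\ge1$ and put $k^*=k_n-j$. Call level $k$ *accurate* if $\mathcal E_{k,\zeta}<c_02^{-(k+1)\alpha}$ for each of the at most $5^{q+1}$ lattice points with $|\zeta-\theta_0|\le2^{1-k}$. By (S10) and Markov's inequality, the probability that some level $k\le k^*$ is inaccurate is at most
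$$C\sum_{k\le k^*}\big\{(2^k\delta_n)^{\alpha-\kappa/2}+(2^k\delta_n)^{\alpha-b}\big\}\le C\big\{2^{-j(\alpha-\kappa/2)}+2^{-j(\alpha-b)}\big\}. \tag{S11}$$

Suppose that $\mathcal A$ holds and that all these levels are accurate. We show by induction that $|\zeta_k-\theta_0|\le2^{1-k}$ for $k\le k^*$. This is true at $k=0$. If it holds at $k$, then $\theta_0\in\Theta_{k,\zeta_k}$, and so
$$c_0|\vartheta_k-\theta_0|^\alpha\le\Psi_0(v_0,\theta_0)-\Psi_0(v_0,\vartheta_k)\le\mathcal E_{k,\zeta_k}<c_02^{-(k+1)\alpha}.$$
Hence $|\zeta_{k+1}-\theta_0|\le2^{-k-1}+2^{-k-2}\le2^{-k}$, as required. In particular, the regret of $\vartheta_{k^*}$ is at most $c_0(2^j\delta_n)^\alpha$.

It remains to control the last $j$ levels. Since $|\zeta_{k+1}-\zeta_k|\le3\cdot2^{-k}$, their centers lie within $2^{j+3}\delta_n$ of $\theta_0$. These centers therefore belong to a nonrandom set whose size is bounded in terms of $j$ and $q$. By (S10), the largest $\mathcal E_{k,\zeta}$ over that set is $O_p(\delta_n^\alpha)$.

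Because $\vartheta_{k-1}\in\Theta_{k,\zeta_k}$, step $k$ increases the regret by at most $\mathcal E_{k,\zeta_k}$. The final regret is thus $O_p(\delta_n^\alpha)$ on the event considered. The bound (S11) can be made arbitrarily small by taking $j$ large, and $P_0(\mathcal A)\to1$. This proves the regret bound. Assumption 4(b) then gives $|\hat\theta-\theta_0|=O_p(\delta_n)$.

### S6.3 The lower bound

Write $\delta=\delta_n$, $y=s_1-1/2$ and $\tau(y)=\min(|y|,|y-\delta|)$. For each $e>0$, and each interval $H$ of length $l$ with an endpoint in $\{0,\delta\}$,
$$\int_H\tau(y)^{e-1}dy\asymp l^e, \tag{S12}$$
with constants depending only on $e$. Indeed, $\tau\le l$ on $H$, and $\tau\ge l/8$ on at least half of $H$. This gives the lower bound, and the upper bound when $e\ge1$. When $e<1$, use $\tau^{e-1}\le|y|^{e-1}+|y-\delta|^{e-1}$.

Let $S_1-1/2$ have density proportional to $\tau^{\kappa-1}$ on $[-1/2,1/2]$. By (S12), its normalizing constant is bounded above and below. Let the other covariates be independent and uniform. Let $A$ and $\Delta$ be independent fair coins, and let $Z$ be binary. Under hypothesis $j\in\{0,1\}$, take $Q_0=1/2$ and
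$$Q_1(w)=\tfrac12+\eta\,\tau(y)^{\alpha-\kappa}\big\{I(y\ge0)-I(y<0)-2j\phi_h(v)I(0\le y<\delta)\big\},$$
where $\eta>0$ is a small constant. The functions of $y$ here are bounded and have a bounded number of monotone pieces. Hence $\|Q_1\|_*\le1/2+C\eta\le1$.

The rule with coordinates $x$ treats when $y>X$, where $X=x_1+\sum_{l\ge2}x_lS_l\in[-1/4,1/4]$. At $v_0$, the effect $Q_1-Q_0$ changes sign at $y=j\delta$. The optimal rule $\theta^j$ therefore has $x=(j\delta,0,\dots,0)$, which is in $\Theta$ for large $n$.

Assumption 4(a) follows from (S12) with $e=\kappa$. With $e=\alpha$ we obtain
$$\Psi_0(v_0,\theta^j)-\Psi_0(v_0,\theta)\asymp\eta\,E|X-j\delta|^\alpha\asymp\eta\,|\theta-\theta^j|^\alpha.$$
The last step holds because the expectation is a continuous function of $\theta-\theta^j$, homogeneous of degree $\alpha$ and positive away from zero. This gives Assumption 4(b).

Under hypothesis 0 the curve does not depend on $v$. Under hypothesis 1 it differs from that curve by $-\phi_h(v)\chi(\theta)$, where $\chi(\theta^1)=0$ and, by (S12),
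$$0\le\chi(\theta)\le C\eta\,E\min(\delta,|X-\delta|)^\alpha\le C\eta\,h^J|\theta-\theta^1|^b.$$
By (S9), Assumptions 3(b) and 4(c) hold for small $\eta$. Both laws thus belong to $\mathcal P^*$ when $c_0$ is small enough and $C_0$ is large enough.

Finally, $|\theta^0-\theta^1|=\delta$, while the divergence between the samples is at most
$$Cnh^r\eta^2\int_0^\delta\tau(y)^{2\alpha-\kappa-1}dy\le Cnh^r\delta^{2\alpha-\kappa}=C.$$
The testing bound in Section S5 completes the proof. ∎

## References

Aistleitner, C. and Dick, J. (2015). Functions of bounded variation, signed measures, and a general Koksma–Hlawka inequality. *Acta Arith.* 167.

Alweiss, R., Liu, Y. P. and Sawhney, M. (2021). Discrepancy minimization via a self-balancing walk. *Proc. STOC*.

Balcan, M.-F., Broder, A. and Zhang, T. (2007). Margin based active learning. *Proc. COLT*.

Benkeser, D. and van der Laan, M. J. (2016). The highly adaptive lasso estimator. *Proc. IEEE DSAA*.

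Bibaut, A. F. and van der Laan, M. J. (2019). Fast rates for empirical risk minimization over càdlàg functions with bounded sectional variation norm. arXiv:1907.09244.

Ertefaie, A., Duttweiler, L., Johnson, B. A. and van der Laan, M. J. (2023). Nonparametric estimation of a covariate-adjusted counterfactual treatment regimen response curve. arXiv:2309.16099.

Fan, Q., Hsu, Y.-C., Lieli, R. P. and Zhang, Y. (2022). Estimation of conditional average treatment effects with high-dimensional data. *J. Bus. Econom. Statist.* 40.

Gill, R. D., van der Laan, M. J. and Wellner, J. A. (1995). Inefficient estimators of the bivariate survival function for three models. *Ann. Inst. H. Poincaré Probab. Statist.* 31.

Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* 49.

Ibragimov, R. and Müller, U. K. (2010). t-statistic based correlation and heterogeneity robust inference. *J. Bus. Econom. Statist.* 28.

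Kennedy, E. H. (2023). Towards optimal doubly robust estimation of heterogeneous causal effects. *Electron. J. Stat.* 17.

Kim, S.-J. (2026). Structure-adaptive estimation of heterogeneous treatment effects with kernel methods. arXiv:2602.18958.

Matoušek, J. (1992). Efficient partition trees. *Discrete Comput. Geom.* 8.

Matoušek, J. (1999). *Geometric Discrepancy*. Springer.

Murphy, S. A., van der Laan, M. J. and Robins, J. M. (2001). Marginal mean models for dynamic regimes. *J. Amer. Statist. Assoc.* 96.

Oprescu, M., Syrgkanis, V. and Wu, Z. S. (2019). Orthogonal random forest for causal inference. *Proc. ICML*.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* 3.

Rodriguez, V., Diaz-Ordaz, K., Lehmann, B. and van der Laan, M. J. (2026). Targeted highly adaptive lasso minimum loss estimation of target functions. arXiv:2607.03824.

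Sant'Anna, P. H. C., Song, X. and Xu, Q. (2022). Covariate distribution balance via propensity scores. *J. Appl. Econometrics* 37.

Seo, M. H. and Otsu, T. (2018). Local M-estimation with discontinuous criterion for dependent and limited observations. *Ann. Statist.* 46.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wang, J., Wong, R. K. W., Yang, S. and Chan, K. C. G. (2021). Estimation of partially conditional average treatment effect by hybrid kernel-covariate balancing. arXiv:2103.03437.

Zubizarreta, J. R. (2015). Stable weights that balance covariates for estimation with incomplete outcome data. *J. Amer. Statist. Assoc.* 110.
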